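# Derived functors in arbitrary families: a localization formula and a sharp base-change criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich and Nikolaus–Scholze computed the fibrewise localization of a cocartesian fibration of ∞-categories, assuming that the transport functors have absolute derived functors and that these are compatible with composition. We compute the fibrewise localization of an arbitrary functor, with none of these hypotheses. We prove that its base-change maps are $k$-connected if and only if this holds on simplices of dimension at most $k+2$, and that this bound is optimal. We also show that derived functors glue even when they are not absolute, and we answer a question of Ayala and Francis.

## 1. Introduction

"Category" means ∞-category, and $\mathcal S$ is the category of spaces.

A *family* is a functor $p:E\to B$ together with a class $W$ of arrows of $E$ that $p$ sends to equivalences. We may assume that $W$ contains the equivalences and is closed under composition with them. For $A\to B$, put $E_A=A\times_BE$. Let $W_A$ consist of the arrows of $E_A$ that map into $W$ and to equivalences of $A$. We write
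$$LE_A=E_A[W_A^{-1}]\longrightarrow A .$$
In particular, $LE=E[W^{-1}]$, and $LE_b$ is the localization of the fibre $E_b$. Localization functors are denoted by $q$.

### 1.1. Previous results

The main theorem of Hinich's paper [H20] on diagrams of derived functors is the following. Nikolaus and Scholze also proved it.

**Theorem** ([H20, 4.5.4], [NS, A.8 and A.14]). *Assume:*

- **(H0)** *$p$ is a cocartesian fibration;*
- **(H1)** *every transport functor $\alpha_!$ has a left derived functor $\mathbf L\alpha_!$;*
- **(H2)** *all the canonical maps $\mathbf L\alpha_{2!}\circ\mathbf L\alpha_{1!}\to\mathbf L(\alpha_{2!}\alpha_{1!})$ are equivalences.*

*Then $LE\to B$ is a cocartesian fibration with fibres $LE_b$ and transport functors $\mathbf L\alpha_!$.*

Hinich defines derived functors by localizing correspondences. Nikolaus and Scholze define them as absolute right Kan extensions. The two definitions agree (Lemma 6.1).

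The later extensions known to me assume that transport preserves $W$, as in [H16, 2.1.4]. Under that assumption, Hinich–Moerdijk [HM] and Gödicke–Ho–Stern [GHS, 4.3.6] treat locally (co)cartesian fibrations, and Abellán–Haugseng–Martini [AHM] treat fibrations of $(\infty,2)$-categories.

Two other results are related. Arakawa–Cnossen [AC] describe the mapping spaces of any localization by zigzags. Hinich [H24] studies localizations that survive pullback along functors into the localized category itself. Our problem is to express $LE$ through derived data over $B$, and to decide when its formation commutes with change of $B$.

### 1.2. New results

A *profunctor* from $C$ to $D$ is a functor $M:C^{op}\times D\to\mathcal S$. We compose profunctors in diagrammatic order:
$$(M\otimes N)(x,z)=\int^y M(x,y)\times N(y,z).$$

Given localizations of $C$ and $D$, the *derived profunctor* $\mathbb LM$ is the left Kan extension of $M$ along $q^{op}\times q$. It always exists. Tensoring the units $M_i\to(q^{op}\times q)^*\mathbb LM_i$ and passing to the adjunct gives the *Künneth map*
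$$\kappa:\mathbb L(M_1\otimes\dots\otimes M_n)\longrightarrow\mathbb LM_1\otimes\dots\otimes\mathbb LM_n .$$

An arrow $\alpha:a\to b$ of $B$ gives a profunctor $M_\alpha(x,y)=\operatorname{Map}_E^\alpha(x,y)$ from $E_a$ to $E_b$. Here $\operatorname{Map}^\alpha$ denotes the space of maps over $\alpha$.

Let $\sigma:[n]\to B$ have consecutive edges $\alpha_1,\dots,\alpha_n$ and composite $\alpha:a\to b$. The end fibres of $LE_\sigma\to[n]$ are $LE_a$ and $LE_b$ (Lemma 2.1). Put
$$\Lambda_\sigma(x,y)=\operatorname{Map}_{LE_\sigma}(x,y),\qquad x\in LE_a,\ y\in LE_b.$$
We attach two maps to $\sigma$:
$$\beta_\sigma:\mathbb LM_\alpha\to\Lambda_\sigma,\qquad
\kappa_\sigma:\mathbb L(M_{\alpha_1}\otimes\dots\otimes M_{\alpha_n})\to\mathbb LM_{\alpha_1}\otimes\dots\otimes\mathbb LM_{\alpha_n}.$$
The first is induced by $E_\sigma\to LE_\sigma$, and the second is the Künneth map.

A map in $\Delta$ is *active* if it preserves both endpoints. Let $\operatorname{Fact}(\alpha)\subset(\Delta_{/B})_{\alpha/}$ be the full subcategory on the active maps. Its objects are the simplices of $B$ with composite $\alpha$.

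**Theorem A.** *For every family, every $\alpha:a\to b$, and all $x\in E_a$ and $y\in E_b$, the canonical map*
$$\operatorname*{colim}_{\sigma\in\operatorname{Fact}(\alpha)}\Lambda_\sigma(x,y)\longrightarrow\operatorname{Map}^\alpha_{LE}(x,y)$$
*is an equivalence. Each $\Lambda_\sigma$ is computed by a finite recursion of pushouts (Lemma 3.1). If $p$ is exponentiable, then $\Lambda_\sigma\simeq\mathbb LM_{\alpha_1}\otimes\dots\otimes\mathbb LM_{\alpha_n}$. In particular, under (H0) and (H1) alone,*
$$\operatorname{Map}^\alpha_{LE}(x,y)\simeq\operatorname*{colim}_{\sigma\in\operatorname{Fact}(\alpha)}\operatorname{Map}_{LE_b}(\mathbf L\alpha_{n!}\cdots\mathbf L\alpha_{1!}x,\;y).\tag{1}$$

Hypothesis (H2) makes the diagram in (1) constant. Without it, the colimit can have any homotopy type (Example 6.3).

A map of spaces $X\to Y$ is *$k$-connected* if its fibres are $(k-1)$-connected. Thus $0$-connected means surjective on $\pi_0$, $\infty$-connected means an equivalence, and the condition is vacuous for $k<0$. The map is *homologically $k$-connected* if $H_i(Y,X;\mathbb Z)=0$ for $i\le k$. For natural transformations these terms are meant objectwise.

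For $0\le k\le\infty$, consider the following condition.

> $(\mathrm{BC}_k)$ For all $A'\to A\to B$, the functor $LE_{A'}\to A'\times_ALE_A$ is $k$-connected on mapping spaces.

This functor is always essentially surjective. So $(\mathrm{BC}_\infty)$ says that localization commutes with every base change. In that case $LE\to B$ has fibres $LE_b$ and profunctors $\mathbb LM_\alpha$.

**Theorem B.** *Consider an arbitrary family, and let $0\le k\le\infty$.*

1. *$(\mathrm{BC}_k)$ holds if and only if $\beta_\sigma$ is $k$-connected for all simplices $\sigma$ of dimension at most $k+2$.*
2. *$(\mathrm{BC}_k)$ holds if $\kappa_\sigma$ is $(k+2-n)$-connected for every $n$-simplex $\sigma$ with $2\le n\le k+2$.*
3. *Conversely, $(\mathrm{BC}_k)$ implies that these maps $\kappa_\sigma$ are homologically $(k+2-n)$-connected.*
4. *If $p$ is exponentiable, then $(\mathrm{BC}_k)$ holds if and only if $\kappa_\sigma$ is $k$-connected for every $2$-simplex. When this holds with $k=\infty$, the functor $LE\to B$ is exponentiable.*
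5. *The bound $k+2$ is optimal. For each finite $k$ there is a locally cocartesian fibration of finite posets that satisfies (H1) and fails $(\mathrm{BC}_k)$, although $\beta_\sigma$ and $\kappa_\sigma$ are equivalences in all dimensions at most $k+1$.*

The word "homologically" cannot be removed from part 3 (Example 5.2).

The Hinich–Nikolaus–Scholze theorem is the special case of part 4 in which $k=\infty$ and all the profunctors $M_\alpha$ and $\mathbb LM_\alpha$ come from functors. Corollary 6.2 extends that theorem to locally cocartesian fibrations whose transport need not preserve $W$. Corollary 7.2 answers a question of Ayala and Francis.

Hinich [H20, §1.3] was unsure whether derived functors defined as absolute Kan extensions glue into diagrams. They do, by [NS]. We show that absoluteness is not needed at all.

**Theorem C.** *Let $p$ be a cocartesian fibration. Suppose that, for each $\alpha:a\to b$, the functor $q_b\alpha_!$ has a right Kan extension $K_\alpha$ along $q_a$, not necessarily absolute or pointwise. Suppose that all the canonical maps $K_{\alpha_2}K_{\alpha_1}\to K_{\alpha_2\alpha_1}$ are equivalences.*

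*Consider pairs consisting of a cocartesian fibration $D\to B$ and a functor $E\to D$ over $B$ that exhibits each $D_b$ as $LE_b$ and each transport functor of $D$ as $K_\alpha$. The space of such pairs is contractible. In particular, the $K_\alpha$ assemble into a functor $B\to\mathrm{Cat}$.*

Passing to opposite categories gives the statements for right derived functors.

## 2. Preliminaries

We use four known facts.

**(F1)** A functor is *exponentiable* (flat, in [H20]) if pullback along it preserves colimits. Cartesian and cocartesian fibrations are exponentiable, and exponentiable functors are closed under composition and pullback. A functor is exponentiable if and only if all its composition maps $M_{\alpha_1}\otimes M_{\alpha_2}\to M_{\alpha_2\alpha_1}$ are equivalences. An exponentiable, locally cocartesian functor is cocartesian. See [AF] and [HA, §B.3]. In particular, interval inclusions and surjections in $\Delta$ are exponentiable.

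**(F2)** Taking mapping spaces identifies the category of categories over $[1]$ with specified fibres $C$ and $D$ with $\operatorname{Fun}(C^{op}\times D,\mathcal S)$. See [AF], [Bl] and [H20, §3.1].

**(F3)** Fully faithful functors are stable under pushout. If $C\leftarrow A\to D$ are both fully faithful, then composition identifies $\operatorname{Map}(c,d)$ in the pushout with $\int^{a}\operatorname{Map}_C(c,a)\times\operatorname{Map}_D(a,d)$. See [HRS, Theorem 0.1].

**(F4)** The nerve $N:\mathrm{Cat}\to\operatorname{Fun}(\Delta^{op},\mathcal S)$ is fully faithful and has a left adjoint. On Segal spaces, this left adjoint does not change mapping spaces. See [R, Theorem 7.7 and §14].

We also use some elementary properties of connectivity. The $k$-connected maps are closed under composition, cobase change, colimits, and products with a space. They are therefore preserved by left Kan extension and by tensoring with a profunctor. In addition:

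- **(C1)** If $gf$ is $k$-connected and $f$ is $(k-1)$-connected, then $g$ is $k$-connected.
- **(C2)** If $gf$ is $k$-connected and $g$ is $(k+1)$-connected, then $f$ is $k$-connected.

All of this also holds for homological connectivity. Homological connectivity is moreover *reflected* by cobase change, by excision.

**Lemma 2.1.**

(a) *If $A\to B$ is exponentiable, then $LE_A\simeq A\times_BLE$.*

(b) *If $E\to[1]$ has profunctor $M$, then $LE\to[1]$ has profunctor $\mathbb LM$.*

(c) *If $C\subset E$ is full and $V$ is a class of arrows of $C$, then $C[V^{-1}]\to E[V^{-1}]$ is fully faithful.*

*Proof.* (a) Every arrow of $W$ is equivalent to one that comes from a fibre. Hence
$$LE=E\sqcup_{\coprod_bE_b}\coprod\nolimits_bLE_b,$$
where $b$ runs over representatives of the objects of $B$. Pulling back to $A$ gives the pushout of $E_A$ along the maps $A_b\times E_b\to A_b\times LE_b$. These maps are the localizations at the arrows $(\mathrm{id},w)$ with $w\in W_b$. So the pushout is $LE_A$.

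(b) By (a), the fibres of $LE$ are $LE_0$ and $LE_1$. Let $Z\to[1]$ have these fibres and profunctor $P$. A functor $LE\to Z$ that is the identity on fibres is the same as a functor $E\to Z$ that restricts to $q_0$ and $q_1$. Pull $Z$ back along the map of joins $E_0\star E_1\to LE_0\star LE_1$ and apply (F2). This identifies such functors with maps $M\to(q_0^{op}\times q_1)^*P$, which is the universal property of $\mathbb LM$.

(c) This functor is a pushout of $C\to E$, so (F3) applies. ∎

By (a), $\beta_\sigma$ is unchanged when $\sigma$ is precomposed with a surjection. Together with (b), this shows that $\beta_\sigma$ is an equivalence in dimensions $0$ and $1$. In general, $\beta_\sigma$ is the map on mapping spaces induced by $LE_\alpha\to LE_\sigma$.

## 3. Removing a vertex

Let $E\to[n]$ be a family. Write $M_{ij}$ for its profunctors, and $\Lambda(E)$, $\beta(E)$, $\kappa(E)$ for the data attached to the identity simplex. For a nonempty subset $S\subset[n]$, we regard $E_S$ as a family over a simplex of dimension $|S|-1$.

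Assume $n\ge2$, and put
$$T=[n]\setminus\{1\},\qquad \bar E=E_{01}\sqcup_{E_1}E_{\ge1},\qquad G=\bar E_T .$$
By (F3), the functor $\bar E\to E$ is an equivalence over $\{0,1\}$ and over $\{1,\dots,n\}$. For $j\ge2$, the profunctor of $\bar E$ from $0$ to $j$ is $M_{01}\otimes M_{1j}$. We give $\bar E$ the same fibrewise weak equivalences as $E$.

This description shows that the construction commutes with restriction. If $0\in S\subset T$ and $|S|\ge2$, then applying it to $E_{S\cup\{1\}}$ produces $G_S$.

**Lemma 3.1.** *We have $\Lambda(\bar E)\simeq\mathbb LM_{01}\otimes\Lambda(E_{\ge1})$, and the following square of profunctors is a pushout:*
$$\begin{array}{ccc}
\Lambda(G)&\longrightarrow&\Lambda(E_T)\\
{\scriptstyle g}\downarrow&&\downarrow{\scriptstyle h}\\
\Lambda(\bar E)&\longrightarrow&\Lambda(E).
\end{array}$$

The families $G$, $E_T$ and $E_{\ge1}$ lie over simplices of dimension $n-1$. So the lemma computes $\Lambda(E)$ recursively, starting from Lemma 2.1(b).

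*Proof.* By universal properties, $L\bar E=LE_{01}\sqcup_{LE_1}LE_{\ge1}$. Both legs are fully faithful by Lemma 2.1(a). The first claim now follows from (F3).

Next we show that $\bar E\sqcup_GE_T\to E$ is an equivalence. It is an equivalence over $T$ by (F3). It is an equivalence over the intervals $\{0,1\}$ and $\{1,\dots,n\}$, because restriction to an interval preserves pushouts. Any two vertices lie in one of these three subsets, so the functor is fully faithful and essentially surjective.

Localizing gives $LE=L\bar E\sqcup_{LG}LE_T$. Put
$$Y=(L\bar E)_T\sqcup_{LG}LE_T .$$
Then $LE=L\bar E\sqcup_{(L\bar E)_T}Y$. Hence $Y\to LE$ is fully faithful by (F3).

View the pushout defining $Y$ over $[1]$, through the map $T\to[1]$ that sends only $0$ to $0$. By Lemma 2.1(a), its three terms have fibres $LE_0$ and $LE_{\ge2}$, and its maps are the identity on these fibres. So $Y$ has the same fibres. By (F2), its profunctor is the pushout of the other three profunctors. Restricting the second variable to $LE_n$ gives the required square. ∎

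We record three identities. In the third, $S=\{0<j<\cdots\}$ is a subset of $T$.
$$\beta(E)\simeq h\circ\beta(E_T),\tag{2}$$
$$g\circ\beta(G)\simeq(1\otimes\beta(E_{\ge1}))\circ\kappa(E_{\{0,1,n\}}),\tag{3}$$
$$\kappa(E_{S\cup\{1\}})\simeq(\kappa(E_{\{0,1,j\}})\otimes1)\circ\kappa(G_S).\tag{4}$$

Identity (2) is naturality. In (3) and (4), both sides are maps out of a left Kan extension, so it suffices to compare their adjuncts. In (3), both adjuncts are the tensor product of $M_{01}\to\mathbb LM_{01}$ and $M_{1n}\to\Lambda(E_{\ge1})$, because $\bar E\to L\bar E$ preserves composition. In (4), both adjuncts are the tensor product of the units of the individual factors.

**Corollary 3.2.** *If $E\to[n]$ is exponentiable, then composition gives an equivalence*
$$\mathbb LM_{01}\otimes\dots\otimes\mathbb LM_{n-1,n}\simeq\Lambda(E),$$
*under which $\beta(E)$ is $\kappa(E)$.*

*Proof.* By (F1), $\bar E\simeq E$. Now induct on $n$, using the first claim of Lemma 3.1. The maps $\beta(E)$ and $\kappa(E)$ have the same adjunct. ∎

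## 4. Proof of Theorem A

As in [H20], we write $B$ as a colimit of simplices. The new point is that the resulting colimit of *nerves* is already a Segal space. The cofinality argument is modelled on the proof of the necklace formula in [BS].

Define a simplicial space over $NB$ by
$$X=\operatorname*{colim}_{\sigma\in\Delta_{/B}}N(LE_\sigma).$$

**Step 1: $X$ presents $LE$.** Colimits of simplicial spaces are universal, so $NE=\operatorname{colim}_\sigma NE_\sigma$. Hence $E=\operatorname{colim}_\sigma E_\sigma$ in $\mathrm{Cat}$. A functor out of $E$ inverts $W$ if and only if its restriction to each $E_\sigma$ inverts $W_\sigma$. Therefore $LE=\operatorname{colim}_\sigma LE_\sigma$, which is the category associated with $X$.

**Step 2: the fibres of $X\to NB$.** For $\tau:[m]\to B$, let $X(\tau)$ be the fibre of $X_m\to N_mB$ over $\tau$. For a map $\phi:\tau\to\sigma$ in $\Delta_{/B}$, with $\sigma$ of dimension $n$, put
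$$\Gamma(\phi)=\operatorname{Map}_{/[n]}([m],LE_\sigma).$$
The fibre of $N_m(LE_\sigma)$ over $\tau$ maps to $\operatorname{Map}_{\Delta_{/B}}(\tau,\sigma)$, with fibre $\Gamma(\phi)$ over $\phi$. By universality of colimits,
$$X(\tau)=\operatorname*{colim}_{\phi\in(\Delta_{/B})_{\tau/}}\Gamma(\phi).$$
The simplicial operators act by precomposition on $\phi$ and by restriction of sections.

Let $\operatorname{Act}(\tau)\subset(\Delta_{/B})_{\tau/}$ be the full subcategory of active maps. Active maps and interval inclusions form a factorization system on $\Delta$, and it lifts along the right fibration $\Delta_{/B}\to\Delta$. So the inclusion of $\operatorname{Act}(\tau)$ has a right adjoint $r$, whose counit $r\phi\to\phi$ is an interval inclusion.

By Lemma 2.1(a), $\Gamma(r\phi)\to\Gamma(\phi)$ is an equivalence. Since right adjoints are cofinal, we obtain
$$X(\tau)\simeq\operatorname*{colim}_{\phi\in\operatorname{Act}(\tau)}\Gamma(\phi).\tag{5}$$
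For a vertex $b$, this says that $X(b)=(LE_b)^\simeq$.

**Step 3: $X$ is a Segal space.** Let $\tau$ have vertices $b_0,\dots,b_m$ and consecutive edges $\tau_1,\dots,\tau_m$. Cut an active map at the images of these vertices. By the Segal condition for $B$, this gives an equivalence
$$\operatorname{Act}(\tau)\simeq\prod_{i=1}^m\operatorname{Fact}(\tau_i),\qquad\phi\mapsto(\phi_1,\dots,\phi_m).$$
By the Segal condition for $LE_\sigma$ and Lemma 2.1(a), restriction of sections gives a natural equivalence
$$\Gamma(\phi)\simeq\Gamma(\phi_1)\times_{X(b_1)}\dots\times_{X(b_{m-1})}\Gamma(\phi_m).$$
The spaces $X(b_i)$ do not depend on $\phi$. Take colimits one variable at a time, using (5) and universality of colimits. It follows that the Segal map
$$X(\tau)\longrightarrow X(\tau_1)\times_{X(b_1)}\dots\times_{X(b_{m-1})}X(\tau_m)$$
is an equivalence. Since $NB$ is a Segal space, so is $X$.

**Step 4: conclusion.** By (F4), $\operatorname{Map}_{LE}^\alpha(x,y)$ is the fibre of $X(\alpha)\to X(a)\times X(b)$ over $(x,y)$. By (5), this fibre is $\operatorname{colim}_{\operatorname{Fact}(\alpha)}\Lambda_\sigma(x,y)$.

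The statement for exponentiable $p$ is Corollary 3.2. For $n=0$, the empty tensor product is the identity profunctor.

Finally, write $M_f=\operatorname{Map}(f-,-)$ for a functor $f$, so that $M_f\otimes M_{f'}=M_{f'f}$. By Lemma 2.1(b), Hinich's definition of $\mathbf Lf$ says precisely that $\mathbb LM_f\simeq M_{\mathbf Lf}$. This gives (1). ∎

**Remark 4.1.** If $B$ is a poset, the colimit can be taken over the poset of chains $a=b_0<\dots<b_n=b$, ordered by inclusion. Indeed, the inclusion of this poset into $\operatorname{Fact}(\alpha)$ is right adjoint to $\sigma\mapsto\operatorname{im}\sigma$, and is therefore cofinal.

**Corollary 4.2.** *$(\mathrm{BC}_k)$ holds if and only if $\beta_\sigma$ is $k$-connected for every simplex $\sigma$.*

*Proof.* For necessity, take $A=[n]$ and let $A'=[1]$ be its long edge.

For sufficiency, note that $\operatorname{Fact}(\alpha)$ has the initial object $\alpha$, so it is weakly contractible. By Theorem A, the map $\mathbb LM_\alpha(x,y)\to\operatorname{Map}^\alpha_{LE}(x,y)$ is then the colimit of the maps $\beta_\sigma$. Hence it is $k$-connected.

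The same holds for the families over $A$ and $A'$. Fix an arrow of $A'$ with image $\alpha$ in $B$. Over this arrow, the two mapping spaces in $(\mathrm{BC}_k)$ receive compatible $k$-connected maps from $\mathbb LM_\alpha(x,y)$. Now apply (C1). ∎

## 5. Proof of Theorem B, parts 1–4

### Part 1

**Lemma 5.1.** *Let $C\to[m]$ be a family, let $0\le k<\infty$, and let $F\to F'$ be a map of functors $C\to\mathcal S$. Write $q_S:C_S\to LC_S$ for the localization. Suppose that the map of left Kan extensions*
$$q_{S!}(F|_{C_S})\longrightarrow q_{S!}(F'|_{C_S})$$
*is $k$-connected whenever $1\le|S|\le k+1$. Then $q_!F\to q_!F'$ is $k$-connected.*

*Proof.* Let $j_S:C_S\to C$ be the inclusion, and put
$$\operatorname{sk}F=\operatorname*{colim}_{1\le|S|\le k+1}j_{S!}j_S^*F .$$
We first show that $\operatorname{sk}F\to F$ is $k$-connected.

Fix $c\in C$ and $\xi\in F(c)$. Let $D$ be the slice, over $(c,\xi)$, of the category of elements of $F$. It is a weakly contractible category over $[m]$. By the pointwise formula for Kan extensions, the fibre of $(\operatorname{sk}F)(c)\to F(c)$ over $\xi$ is $\operatorname{colim}_S|D_S|$.

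Model $D\to[m]$ by a map of quasicategories. The $D_S$ are then simplicial subsets with $D_S\cap D_{S'}=D_{S\cap S'}$, so their homotopy colimit is their union. This union contains the $k$-skeleton of $D$. Since $D$ is weakly contractible, the union is $(k-1)$-connected, as claimed.

Now consider the square
$$\begin{array}{ccc}
q_!\operatorname{sk}F&\longrightarrow&q_!\operatorname{sk}F'\\
\downarrow&&\downarrow\\
q_!F&\longrightarrow&q_!F'.
\end{array}$$
The vertical maps are $k$-connected by what we have just shown. Each $qj_S$ factors through $q_S$, so the top map is a colimit of left Kan extensions of $k$-connected maps. It is therefore $k$-connected. By (C1), so is the bottom map. ∎

By Corollary 4.2, part 1 reduces to the following claim for finite $k$.

**Claim.** *Let $E\to[n]$ be a family such that $\beta(E_S)$ is $k$-connected whenever $|S|\le k+3$. Then $\beta(E)$ is $k$-connected.*

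We induct on $n$, and may assume $n>k+2$. By induction, $\beta(E_T)$ is $k$-connected. By (2), it remains to show that $h:\Lambda(E_T)\to\Lambda(E)$ is $k$-connected.

Fix $x\in E_0$. On $C=E_{\ge2}$, consider the map of functors
$$F=\operatorname{Map}_{E[W_0^{-1}]}(x,-)\longrightarrow F'=\operatorname{Map}_{E[(W_0\cup W_1)^{-1}]}(x,-).$$
Let $S\subset\{2,\dots,n\}$ be nonempty. By Lemma 2.1(c), the restrictions of $F$ and $F'$ to $E_S$ can be computed in
$$E_{\{0\}\cup S}[W_0^{-1}]\qquad\text{and}\qquad E_{\{0,1\}\cup S}[(W_0\cup W_1)^{-1}],$$
respectively. View these two categories over $[1]$, with second fibre $E_S$, and localize that fibre. By Lemma 2.1(b), the map $q_{S!}(F|_{E_S})\to q_{S!}(F'|_{E_S})$ is
$$\operatorname{Map}_{LE_{\{0\}\cup S}}(x,-)\longrightarrow\operatorname{Map}_{LE_{\{0,1\}\cup S}}(x,-).\tag{6}$$

Evaluate (6) at an object $y$ over $s\in S$. By Lemma 2.1(a), we may discard the elements of $S$ greater than $s$. If $|S|\le k+1$, the hypothesis then says that both sides receive compatible $k$-connected maps from $\mathbb LM_{0s}(x,y)$. By (C1), the map (6) is $k$-connected for all such $S$.

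Lemma 5.1 now shows that (6) is $k$-connected for $S=\{2,\dots,n\}$. On objects over $n$, this map is $h$. ∎

### Part 2

For a family $E\to[n]$ and $k\in\mathbb Z\cup\{\infty\}$, consider the condition

> $(\mathrm K_k)$ The map $\kappa(E_S)$ is $(k+2-m)$-connected for every face $S$ of dimension $m\ge2$.

By Corollary 4.2, it suffices to show that $(\mathrm K_k)$ implies that $\beta(E)$ is $k$-connected. We prove this by induction on $n$, for all $k$ at once. The cases $n\le1$ are clear.

The families $E_T$ and $E_{\ge1}$ satisfy $(\mathrm K_k)$. We claim that $G$ satisfies $(\mathrm K_{k-1})$. Let $S\subset T$ have dimension $m\ge2$.

- If $0\notin S$, then $G_S=E_S$, and the required bound follows from the hypothesis.
- If $0\in S$, use (4). Its left side is $(k+1-m)$-connected. The map $\kappa(E_{\{0,1,j\}})\otimes1$ is $k$-connected, and $k\ge k+2-m$. By (C2), $\kappa(G_S)$ is $(k+1-m)$-connected.

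This proves the claim. By induction, $\beta(G)$ is $(k-1)$-connected, while $\beta(E_T)$ and $\beta(E_{\ge1})$ are $k$-connected.

The right side of (3) is therefore $k$-connected. By (C1), $g$ is $k$-connected, and hence so is its cobase change $h$. By (2), $\beta(E)$ is $k$-connected. ∎

### Part 3

In this proof, "connected" means "homologically connected". By Corollary 4.2, it suffices to prove the following for $n\ge2$ and all $k\in\mathbb Z\cup\{\infty\}$.

> If $E\to[n]$ is a family and every $\beta(E_S)$ is $k$-connected, then $\kappa(E)$ is $(k+2-n)$-connected.

By (2) and (C1), $h$ is $k$-connected. By Lemma 3.1 and excision, so is $g$. For $n=2$, identity (3) identifies $g$ with $\kappa(E)$, which proves that case.

Let $n>2$. By the case $n=2$, the right side of (3) is $k$-connected. By (C2), $\beta(G)$ is $(k-1)$-connected.

The same argument, applied to $E_{S\cup\{1\}}$, shows that $\beta(G_S)$ is $(k-1)$-connected whenever $0\in S\subset T$. If $0\notin S$, then $G_S=E_S$. So $G$ satisfies the hypothesis with $k-1$ in place of $k$.

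By induction, $\kappa(G)$ has connectivity $(k-1)+2-(n-1)=k+2-n$. By (4) with $S=T$, the map $\kappa(E)$ is $\kappa(G)$ followed by a $k$-connected map. Hence it is $(k+2-n)$-connected. ∎

### Part 4

Let $p$ be exponentiable. Then $\beta_\sigma=\kappa_\sigma$ by Corollary 3.2. Also $G=E_T$ in (4), so by induction each $\kappa_\sigma$ is a composite of maps $\kappa_\rho\otimes1$, with $\rho$ a $2$-simplex. The stated equivalence now follows from Corollary 4.2.

If $(\mathrm{BC}_\infty)$ holds, the pullback of $LE$ along a $2$-simplex $\sigma$ is $LE_\sigma$. Its composition map is an equivalence by Corollary 3.2. So $LE\to B$ is exponentiable by (F1). ∎

**Example 5.2.** Let $Q$ be an acyclic space that is not contractible. Start with the poset $v\leftarrow u\to y$. Using (F2), adjoin an object $x$ such that $\operatorname{Map}(x,-)$ is the diagram $*\leftarrow Q\to*$. Place $x$, $\{u,v\}$ and $y$ over $0$, $1$ and $2$ in $[2]$, and invert $u\to v$.

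Then $\kappa(E)$ is the map $Q\to*$, which is not an equivalence. By Lemma 3.1, $\beta(E)$ is the map $*\to\Sigma Q$, which is an equivalence. So $(\mathrm{BC}_\infty)$ holds. This shows that part 3 is false without the word "homologically".

## 6. Derived functors and sharpness

Let $C$ and $D$ be categories with weak equivalences. Following Hinich, call $f:C\to D$ *left derivable* if $\mathbb LM_f\simeq M_{f'}$ for some functor $f':LC\to LD$. We then write $f'=\mathbf Lf$.

By adjunction and the Yoneda lemma, maps $\mathbb LM_f\to M_{f'}$ correspond to transformations $\theta:f'q\to qf$. Hinich noted one direction of the next lemma.

**Lemma 6.1.** *The map $\mathbb LM_f\to M_{f'}$ is an equivalence if and only if $\theta$ exhibits $f'$ as an absolute right Kan extension of $qf$ along $q$.*

*Proof.* Given functors $s:LC\to Z$ and $t:LD\to Z$, put $P=\operatorname{Map}_Z(s-,t-)$. The map
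$$\operatorname{Map}(M_{f'},P)\to\operatorname{Map}(\mathbb LM_f,P)$$
is the map $\operatorname{Nat}(s,tf')\to\operatorname{Nat}(sq,tqf)$ induced by $\theta$. Absoluteness means that all these maps are equivalences. By (F2), every profunctor from $LC$ to $LD$ has the form $P$. The Yoneda lemma finishes the proof. ∎

Under this correspondence, tensoring maps of profunctors corresponds to pasting transformations. So, when the derived functors exist, the Künneth map of $M_{f_1},\dots,M_{f_n}$ is induced by the canonical transformation
$$\mathbf Lf_n\circ\dots\circ\mathbf Lf_1\longrightarrow\mathbf L(f_n\cdots f_1).\tag{7}$$

**Corollary 6.2.** *Let $p$ be a locally cocartesian fibration whose transport functors, and all their composites, are left derivable. Then localization commutes with every base change if and only if (7) is an equivalence for every string of transport functors. In that case $LE\to B$ is locally cocartesian, with fibres $LE_b$ and transport functors $\mathbf L\alpha_!$.*

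*Proof.* Sufficiency is Theorem B(2). For necessity, Theorem B(3) shows that each $\kappa_\sigma$ is objectwise a homology equivalence, and hence a bijection on $\pi_0$. The Yoneda lemma in the homotopy category then shows that (7) is an equivalence. The last assertion follows by base change to the edges of $B$. ∎

For example, the corollary applies whenever the fibres are model categories and the transport functors are left Quillen. Left Quillen functors have absolute derived functors, and these are compatible with composition [Ci, §7.5].

The examples below use a simple observation. Suppose that $C$ has an initial object $c$, and that all arrows of $C$ are inverted. Then $LC\simeq*$, and every $f:C\to D$ is left derivable with value $qf(c)$. Indeed,
$$\mathbb LM_f(*,y)=\operatorname*{colim}_{C^{op}}\operatorname{Map}(qf-,y)=\operatorname{Map}(qfc,y).\tag{8}$$

### Proof of Theorem B(5)

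Put $n=k+2$. Let $E$ be the following ordinal sum of antichains:
$$\{v_0,u_1\}<\{v_1,u_2\}<\dots<\{v_{n-1},u_n\}<\{v_n\}.$$
Define $p:E\to[n]$ by $p(u_i)=p(v_i)=i$. The fibres are $E_0=\{v_0\}$ and $E_i=\{u_i<v_i\}$ for $i\ge1$. Invert the arrows $u_i\to v_i$ for $1\le i<n$. Then $LE_i\simeq*$ for $i<n$, and $LE_n=E_n$.

The functor $p$ is locally cocartesian. For $i<j$, the transport functor is
$$u_i\mapsto u_j,\qquad v_i\mapsto\begin{cases}v_j,&j=i+1,\\u_j,&j>i+1.\end{cases}$$
All composites of transport functors are left derivable. This follows from (8) when the source is $E_i$ with $i<n$, and is clear when the source is $E_n$.

We compute (7) for a simplex $\sigma$ of $[n]$. Identity edges can be omitted. The map is an equivalence if at most one edge remains. It is also an equivalence if the last vertex is not $n$, because the target category is then a point.

In the remaining case, the last edge starts at some $i$ with $1\le i<n$. By (8), the source of (7) is the image of $u_i$, which is $u_n$. The target of (7) is the image, under the whole string, of the initial object of the first fibre. This is $v_n$ if $\sigma$ visits every vertex of $[n]$, and $u_n$ otherwise.

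Thus $\kappa_\sigma$ is an equivalence for every non-surjective $\sigma$. If $\dim\sigma<n$, Theorem B(2) applied to $E_\sigma$ shows that $\beta_\sigma$ is an equivalence too.

For $\sigma=\mathrm{id}_{[n]}$, the map $\kappa_\sigma$ evaluated at $(v_0,u_n)$ is
$$\emptyset=\operatorname{Map}(v_n,u_n)\longrightarrow\operatorname{Map}(u_n,u_n)=*.$$
This map is not homologically $0$-connected. Since $k+2-n=0$, Theorem B(3) shows that $(\mathrm{BC}_k)$ fails. ∎

**Example 6.3.** Let $K$ be a poset, and form $B$ by adjoining a least element $a$ and a greatest element $b$. Let $E$ be $B\times\{u<v\}$ with the element $(a,u)$ removed. Invert the arrows in the fibres over $K$. Then (H0) and (H1) hold.

Apply (1) and Remark 4.1 to $x=(a,v)$ and $y=(b,u)$. The chain $a<b$ contributes $\emptyset$. By (8), every other chain contributes a point. The colimit is therefore the classifying space of the poset of nonempty finite chains in $K$, so
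$$\operatorname{Map}_{LE}(x,y)\simeq|K|.$$
Every homotopy type occurs in this way, although each fibre has at most two objects.

## 7. A question of Ayala and Francis

A profunctor $M$ from $C$ to $D$ defines a functor
$$\widehat M:\operatorname{Fun}(C,\mathcal S)\to\operatorname{Fun}(D,\mathcal S),\qquad F\mapsto F\otimes M.$$
Call $M$ *right homotopical* if $\widehat M$ preserves the functors that invert weak equivalences. This class contains the identity profunctors and is closed under composition.

Dually, call $M$ *left homotopical* if $M\otimes-$ preserves the presheaves that invert weak equivalences. If $f$ preserves weak equivalences, then $M_f$ is left homotopical.

**Corollary 7.1.** *Let $p$ be any functor. If all the $M_\alpha$ are right homotopical, or all are left homotopical, then $(\mathrm{BC}_\infty)$ holds.*

*Proof.* By duality, it suffices to treat the first case. The coend formula for Kan extensions gives $\widehat{\mathbb LM}=q_!\widehat Mq^*$. In these terms, the Künneth map inserts units $1\to q^*q_!$ between the factors of $q_!\widehat M_n\cdots\widehat M_1q^*$. Each unit is evaluated on a functor that inverts weak equivalences, so each is an equivalence. Now apply Theorem B(2). ∎

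Ayala and Francis construct a flagged category (a Segal space) $\mathrm{Corr}$ that classifies exponentiable fibrations. Its subcategory $\mathrm{Corr}[\mathrm{Spaces}]$ classifies those whose fibres are spaces. In [AF, §0.3] they ask:

1. Does groupoid completion define a functor $\mathrm{Corr}\to\mathrm{Corr}[\mathrm{Spaces}]$?
2. If not, is there a largest flagged subcategory on which it is defined?
3. For instance, is there a flagged subcategory classifying the exponentiable fibrations with the following property?

> $(*)$ Over each arrow $a\to b$ of the base, every arrow $y\to y'$ of $E_b$ induces an equivalence $|(E_a)_{/y}|\to|(E_a)_{/y'}|$.

**Corollary 7.2.** *The answers are no, no, and yes. On the subcategory defined by $(*)$, fibrewise groupoid completion is a functor to $\mathrm{Corr}[\mathrm{Spaces}]$.*

*Proof.* Take all arrows in the fibres as weak equivalences.

A functor $F:C\to\mathcal S$ that inverts all arrows corresponds to a map of spaces $\widetilde F\to|C|$. By universality of colimits,
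$$\widehat M(F)(y)=\operatorname*{colim}_{(c\to y)\in C_{/y}}F(c)\simeq|C_{/y}|\times_{|C|}\widetilde F .$$
So $(*)$ implies that each $M_\alpha$ is right homotopical. Taking $F=*$ gives the converse.

Right homotopical profunctors contain the identities and are closed under composition, so they define a flagged subcategory of $\mathrm{Corr}$. For the fibrations it classifies, Corollary 7.1 and Theorem B(4) apply. They show that $LE\to B$ is exponentiable with fibres $|E_b|$, and that its formation commutes with base change. Letting $B$ range over $\Delta$ gives the required map of Segal spaces.

In the same way, groupoid completion is a functor on the subcategory of left homotopical profunctors. We show that it is a functor on no subcategory containing both classes.

Let $C=\{u<v\}$. The profunctor $M=\operatorname{Map}_C(v,-)$ from $*$ to $C$ is left homotopical. The profunctor $P=\operatorname{Map}_C(-,u)$ from $C$ to $*$ is right homotopical. But
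$$\mathbb L(M\otimes P)=\operatorname{Map}_C(v,u)=\emptyset,\qquad\mathbb LM\otimes\mathbb LP=*.$$
This gives both negative answers. ∎

## 8. Proof of Theorem C

For $A\to B$, let $Y(A)$ be the space of pairs $(D,u)$, where $D\to A$ is a cocartesian fibration and $u:E_A\to D$ is a functor over $A$. We do not require $u$ to preserve cocartesian arrows.

The functor $Y$ sends colimits in $\mathrm{Cat}_{/B}$ to limits. For the datum $D$, this follows from straightening. For the datum $u$, it follows because $p$ is exponentiable, so that $A\mapsto E_A$ preserves colimits.

Over an arrow $\alpha:a\to b$, a pair $(D,u)$ determines a transformation
$$\theta_\alpha:\alpha_!^D\,u_a\longrightarrow u_b\,\alpha_!^E .$$
For a composite arrow, $\theta_{\alpha_2\alpha_1}$ is the pasting of $\theta_{\alpha_1}$ and $\theta_{\alpha_2}$.

Let $Z(A)\subset Y(A)$ be the union of the components on which each $u_a$ is a localization at $W_a$ and each $\theta_\alpha$ is a right Kan extension. These are conditions on vertices and edges. Hence
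$$Z(B)\simeq\lim_{\sigma\in(\Delta_{/B})^{op}}Z(\sigma),$$
and it suffices to show that each $Z(\sigma)$ is contractible.

*Vertices.* The space $Z(b)$ is contractible by uniqueness of localization.

*Edges.* By (F2) and the Yoneda lemma, the fibre of $Y(\alpha)\to Y(a)\times Y(b)$ over $(q_a,q_b)$ is the space of pairs $(f',\theta:f'q_a\to q_b\alpha_!)$. The right Kan extensions are the terminal objects in the category of such pairs. They exist by hypothesis, so they form a contractible space. Thus $Z(\alpha)$ is contractible.

*Higher simplices.* Since $[n]$ is the colimit of its spine,
$$Y(\sigma)\simeq Y(\alpha_1)\times_{Y(b_1)}\dots\times_{Y(b_{n-1})}Y(\alpha_n).$$
The hypothesis $K_{\alpha_2}K_{\alpha_1}\simeq K_{\alpha_2\alpha_1}$ says that a pasting of these Kan extensions is again a Kan extension. So a point of $Y(\sigma)$ lies in $Z(\sigma)$ exactly when its consecutive edges lie in the spaces $Z(\alpha_i)$. Identity arrows impose no further condition, because precomposition with a localization is fully faithful. Thus $Z(\sigma)$ is an iterated fibre product of contractible spaces, and is contractible. ∎

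The hypotheses of Theorem C are strictly weaker than (H0)–(H2), already over $[1]$. Let $C=(c_0\to c_2\leftarrow c_1)$, with all arrows inverted. Define $f:C\to[1]$ by $f(c_0)=f(c_1)=0$ and $f(c_2)=1$, and invert nothing in the target. The right Kan extension exists and equals $\lim f=0$. But $\mathbb LM_f(*,0)=*\sqcup_\emptyset*$ has two points, so $f$ is not left derivable.
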